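\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{comments}[theorem]{Comments}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rr}{\mathrm{rr}}

\begin{document}
\title{Solving differential equations by one linear equation of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By differential Galois theory, the order of a linear differential equation
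can in general not be lowered. We prove that this obstruction disappears
when definite integrals are admitted. For every $n$ one finite formula, made
from elementary functions, definite integrals and a single linear equation
of order two, solves all analytic systems of $n$ differential equations,
linear or not. The equation of order two cannot be omitted, even if
arbitrary analytic functions are allowed in the formula.
\end{abstract}

\section*{Introduction}
The question which linear differential equations can be solved by equations
of lower order goes back to L.~Fuchs and G.~Fano [F]. It was settled by
M.F.~Singer [S1], [S2] and K.A.~Nguyen [N]. If the differential Galois group
has a simple Lie algebra $\mathfrak{g}$, then the least order that suffices
is the smallest dimension of a non trivial representation of $\mathfrak{g}$.
This is $n$ for $\mathfrak{sl}_n$ and $248$ for $\mathfrak{e}_8$. Nguyen and
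M.~van der Put [N-vdP] made the reduction to this order explicit. Beyond that
point one meets impossibility theorems. J.~Liouville [L] showed that order
two can in general not be reduced to order one. J.~Freitag, L.~Jimenez and
J.~Nagloo [F-J-N] proved that an equation with group ${\rm GL}_n$ cannot be
solved by non linear equations of order $\leq n-2$. The first Painlev\'e
equation cannot be solved by linear equations of any order [Ni].

These theorems allow primitives, but they do not allow a definite integral
over a parameter. Yet this is the other classical method for lowering the
order. The integrals of Euler and Laplace reduce the equations of Gauss,
Bessel and Airy to order one, and N.M.~Katz [K] did the same for all rigid
local systems. For the first non rigid case, Heun's equation, the general
representations that are known involve infinitely many integrals (see [G-T]
and the discussion there). We study the problem of Fuchs and Fano with
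definite integrals included: {\it which auxiliary equations are needed to
solve the general equation of order $n$?}

One linear equation of order two is enough, and {\it the given equation need
not be linear}. After a rescaling, a coordinate of the solution of an
analytic system $y'=f(y)$ in $n$ unknowns equals
\[ \int_0^\infty e^{-r}\Big(\oint K(r,w^{-1})\,Z_{21}(1,w)\,\frac{dw}{w}\Big)dr,
\qquad \frac{\partial Z}{\partial t}=B(t,w)Z,\quad Z(0,w)=1 ,\]
up to a constant factor. Here $w\in\C^3$, and the $2\times 2$ matrix $B$ is a
fixed matrix plus a linear integral transform of $f$. The kernels depend only
on $n$ and are themselves definite integrals of elementary functions
(Theorem 1.3). This applies to every differential module over a finite
extension of $\C(z)$, to the Painlev\'e equations and to the $n$-body problem.
Order one does not suffice (Theorem 1.4). Finally, we characterize everything
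that can be obtained from ordinary differential equations, analytic functions
and definite integrals, nested in any way, and show that it can be brought
into the above form (Theorem 5.1).

The role of the Galois group is played by the depth of the arithmetic formulas
that approximate the solution. Section 2 shows that the solution of an
analytic system is computed with error $e^{-N}$ in depth $(\log N)^{1+o(1)}$.
Section 3 puts an infinite sequence of such formulas into one equation with
Lie algebra $\mathfrak{sl}_2$. Section 4 shows that the kernels are
elementary. Sections 5 and 6 contain the characterization and the lower bound.

Several ideas come from complexity theory. Evaluating formulas by commutators
is due to D.A.~Barrington [B] and to M.~Ben-Or and R.~Cleve [BO-C]. That
$2\times2$ matrices suffice up to terms of higher order is due to
K.~Bringmann, C.~Ikenmeyer and J.~Zuiddam [B-I-Z]. Section 2 builds on
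Newton's method for power series (compare [B-K]). Section 4 uses a theorem of
C.~Wrathall [W], and encodes arithmetic by analytic expressions in the spirit
of [R]. The rank argument of Section 6 is that of N.~Limaye, S.~Srinivasan and
S.~Tavenas [L-S-T]; we prove the variant that is needed.

Our {\it notation} is as follows. A linear system of size $n$ counts as an
equation of order $n$. We write $\Omega_\nu$ for the open polydisc of radius
$2$ in $\C^\nu$ and use maximum norms on vectors. For $\varphi=\sum
\varphi_\alpha u^\alpha$ entire and $\psi=\sum\psi_\alpha u^\alpha$ holomorphic
on $\Omega_\nu$, put
\[ \langle\varphi,\psi\rangle=\sum_\alpha\varphi_\alpha\psi_\alpha=
\frac{1}{(2\pi i)^\nu}\oint_{|u_j|=1}\varphi(u_1^{-1},\dots,u_\nu^{-1})\psi(u)
\frac{du_1\cdots du_\nu}{u_1\cdots u_\nu}. \]
A bounded function $\eta(t)\geq0$ is called {\it rapid} if for every
$\delta>0$ one has $\eta(t)\leq\exp(-\exp((\log t)^{1-\delta}))$ for large $t$.
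For instance, $\exp(-t^c)$ is rapid for all $c>0$. The symbol $N^\sharp$ stands
for any quantity bounded by $\exp((\log N)^{1+o(1)})$ as $N\to\infty$. Such
bounds are stable under products and composition.

\section{Formulas with definite integrals}

\subsection{The admissible operations}
Let $\cB$ be the Banach space of the bounded holomorphic maps
$a=(a_1,\dots,a_\ell):\Omega_\nu\to\C^\ell$. Its elements are the arbitrary
coefficients of a general equation. A {\it functional} is a holomorphic
function $F(z;a)$ on a connected open subset of $\C^k\times\cB$, for some
$k\geq0$. We consider five operations on functionals. In (O2) and (O3), $U$ is
an open set of points $(z;a)$.

\begin{itemize}
\item[(O1)] {\it Substitution}: $F(G_1(z;a),\dots,G_k(z;a);a)$.
\item[(O2)] {\it Integration}: $\int_0^1F(z,t;a)\,dt$, if $F$ is defined on
$U\times[0,1]$.
\item[(O3)] {\it Improper integration}: $\int_0^\infty F(z,t;a)\,dt$. Here $F$
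must be defined on $U\times\Sigma$ for a sector
$\Sigma=\{|\arg(t+1)|<\vartheta\}$, with $|F|\leq C\exp(|t|^C)$ for some $C$,
and $\sup_U|F|$ must be a rapid function of the real variable $t$.
\item[(O4)] {\it Analytic continuation}: any functional that agrees with $F$ on
a non empty open set.
\item[(O5)] {\it Solving a differential equation}: given
$F=(F_1,\dots,F_n)$ depending on $(z,y;a)$, $y\in\C^n$, take the components of
the solution $\varphi(z,y,x;a)$ of $\partial\varphi/\partial x=F(z,\varphi;a)$,
$\varphi|_{x=0}=y$, near a point with $x=0$.
\end{itemize}

\begin{definition}
$\cE$ is the smallest class of functions of $z$ (in any number of variables)
that contains the rational functions and $\exp$ and is closed under (O1)--(O4).
The class $\cI$ is the smallest class of functionals that contains {\it all}
holomorphic functions of $z$ and the functionals $a_i(z)$, and is closed under
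(O1)--(O4). The class $\cD$ is defined in the same way with (O1)--(O5).
\end{definition}

\begin{remarks}
(1) Each class is closed under contour integration and primitives, and so under
$\log$ and under solving linear equations of order one. By Cauchy's formula it
is closed under differentiation and under taking a simple root $t$ of
$F(z,t;a)=0$. In particular, $\cE$ contains the algebraic functions.\\
(2) The conditions in (O3) hold for the usual integrals of Laplace and of
Mellin--Barnes, and for those of Euler after an exponential substitution at
the end points. For example,
$\Gamma(z)=\int_0^\infty\big(\exp(-zt-e^{-t})+(t+1)^{z-1}e^{-t-1}\big)dt$ for
${\rm Re}\,z>1$. Thus $\Gamma$ and $1/\Gamma$ lie in $\cE$.
\end{remarks}

\subsection{The problem and its answer}
\noindent{\bf The problem}. Solve the general differential equation in $n$
unknowns by finitely many operations (O1)--(O4), together with auxiliary
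differential equations that are as simple as possible.

\smallskip
\noindent{\bf The answer}. Throughout, $D=2^h$ runs through $2,4,8,\dots$ and
$w=(w_0,w_1,w_2)$. Define the entire functions
\[ e_D(r)=\frac{r^{D^{14}}}{(D^{14})!},\qquad
K(r,w)=2\sum_De^{D^{14}}\big(e_D(r)-e_{2D}(r)\big)\,w_0^Dw_1^{D^2}w_2^{D^3}. \]

\begin{theorem}
The function $K$ lies in $\cE$. For every $n$ there are entire maps $H_0(t,w)$
and $H_1(t,u,w),\dots,H_n(t,u,w)$, $u\in\C^n$, with values in
$\mathfrak{sl}_2$ and with entries in $\cE$, having the following property.

Let $f:\Omega_n\to\C^n$ be holomorphic with $\|f\|\leq1/2$, and let $y$ be the
solution of $y'=f(y)$, $y(0)=0$. Let $Z(t,w)$ be the solution of
\begin{equation}
\frac{\partial Z}{\partial t}=\Big(H_0(t,w)+\sum_{i=1}^n
\langle H_i(t,\cdot,w),f_i\rangle\Big)Z,\qquad Z(0,w)=1 .
\end{equation}
Then
\begin{equation}
y_1(1)=\int_0^\infty e^{-r}\,\langle K(r,\cdot),Z_{21}(1,\cdot)\rangle\,dr ,
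\end{equation}
and this integral satisfies the conditions of {\rm (O3)}, uniformly in $f$.
\end{theorem}

\begin{theorem}
Let $n\geq2$ and let $\cB$ consist of the bounded holomorphic $n\times n$
matrices $A$ on $\Omega_1$. No fundamental matrix $Y(x;A)$ of $Y'=AY$, defined
on a non empty open subset of $\Omega_1\times\cB$, has all its entries in $\cI$.
\end{theorem}

The proofs are completed in Sections 4 and 6.

\begin{corollary}
Let $y'=F(x,y)$ be an analytic system. Each coordinate of its general solution
is obtained from $F$, rational functions and $\exp$ by finitely many operations
{\rm (O1)--(O4)} and the solution of one linear equation of order two. The
number of operations is bounded in terms of the size of the system. For the
general linear equation of order $n\geq2$, the least order of the auxiliary
linear equations is exactly two.
\end{corollary}
\begin{proof}
After adding the equation $x'=1$ we may suppose that $F$ does not depend on
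$x$. Let $c$ be the initial value and put $f(v)=(x/\rho)F(c+\rho v)$. For small
$\rho$, and then small $x$, one has $\|f\|\leq1/2$ on $\Omega_n$. The solution at
time $x$ is $c+\rho v(1)$, where $v'=f(v)$, $v(0)=0$. Apply Theorem 1.3, after a
permutation of the coordinates, and continue analytically in $(x,c)$. The last
assertion now follows from Theorem 1.4 and Remarks 1.2 (1).
\end{proof}

\section{Arithmetic formulas for the solution}

\subsection{Trees and routine computations}
A {\it tree} (or arithmetic formula) is a finite binary tree whose inner nodes
are marked $+$ or $\times$ and whose leaves are variables or complex constants.
A tree of depth $h$ computes a polynomial of degree $\leq2^h$. Depths add under
substitution, and a sum or product of $m$ terms adds $\lceil\log_2m\rceil$ to
the depth. Put $P_0(x)=x$ and
\[ P_{h+1}(x)=P_h(x^0)P_h(x^1)+P_h(x^2)P_h(x^3), \]
where $x^0,\dots,x^3$ are the four quarters of the list $x$ of $4^{h+1}$
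variables. Then $P_h$ is homogeneous of degree $2^h$. Because
$u+v=u\cdot1+v\cdot1$, $uv=uv+0\cdot0$ and $u=u\cdot1+0\cdot0$, a tree of depth
$\leq h$ can be written as $P_h(x_0,\dots,x_{4^h-1})$, where each $x_\lambda$ is
one of its leaves, or $0$, or $1$. The digits of $\lambda$ in base $4$ describe
the path from the root to this leaf.

\begin{definition}
An {\it approximation} of a functional $F$ on a bounded set $U$ is a sequence of
trees $\Phi_h$, $h\geq1$, such that:\\
(a) $\Phi_h$ has depth $\leq h$, its constants have modulus $\leq\exp(2^h)$, and
its variables are the $z_j$ and Taylor coefficients of $a$ at $0$ of order
$\leq2^h$;\\
(b) $\sup_U|F-\Phi_h|$ is a rapid function of $2^h$.
\end{definition}

The {\it standard constants} are $0$, $\pm1$, $m!$, $1/m!$ and
$\exp(2\pi im_1m_2/m_3)$, for natural numbers $m,m_1,m_2$ and $m_3\geq 1$. Such a
constant is specified by its type and by these numbers in binary notation.

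Consider polynomials in a bounded number of variables, of degree $W^{O(1)}$,
whose coefficients are given by trees. The following will be called {\it
routine operations}: sums of $W^{O(1)}$ terms, products of two factors, powers
with exponent $W^{O(1)}$, composition, derivatives $\partial^\alpha/\alpha!$,
and deleting or shifting the terms of high or low degree in a variable. Each
adds $O(\log W)$ to the depth and uses only standard constants. Indeed, one
passes from the coefficients to the values on a grid of roots of unity, and
back, by the discrete Fourier transform. Products, powers and compositions are
computed on the values, the other operations on the coefficients. (A power
$x^m$ is a balanced product of $m$ factors $x$ and some factors $1$, and
$1/m=(m-1)!/m!$.)

It is easy to follow a path through the part of a tree made by a routine
operation. One reads a bounded number of summation indices from the path, and
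performs a bounded number of additions and comparisons of integers with
$O(\log W)$ digits. This yields the constant, or the index of the input
coefficient, at which the path arrives.

\subsection{Composing many maps}
Fix $n$; all implied constants in this section may depend on it. For
$u_1,\dots,u_M\in\C[[y_1,\dots,y_n]]^n$ define $Q_{M,j}$ by
\[ (\id+\varepsilon u_M)\circ\cdots\circ(\id+\varepsilon u_1)(0)=
\sum_{j\geq1}\varepsilon^jQ_{M,j}(u_1,\dots,u_M). \]
The components of $Q_{M,j}$ are homogeneous polynomials of degree $j$ in the
Taylor coefficients of the $u_i$ of order $<j$. {\it Problem} $(k,l)$ is to give
trees for them, for $M=2^k$ and all $j<2^l$. Smaller $M$ are included, by
putting some $u_i=0$. The problems $(0,l)$ and $(k,0)$ are trivial.

One can split the list of maps into blocks, or one can raise the precision by
Newton's method. Either method alone gives depth of order $k^2$ for problem
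$(k,k)$. The next lemma runs the two in parallel.

\begin{lemma}
Suppose that the problems $(k,l+c)$ and $(k+c,l)$ are solved in depth $d_1$, and
that problem $(c,c)$ is solved in depth $d_2$. Then problem $(k+c,l+c)$ is solved
in depth $d_1+d_2+O(l+c)$.
\end{lemma}
\begin{proof}
Put $\mu=2^c$, $w=2^l$ and $W=\mu w$. We may suppose that the $u_i$ are
polynomials of degree $<W$. The maps $\id+\sum_{0<j<W}\varepsilon^jg_j(y)$ with
$\deg g_j\leq jW+1$ form a group $\mathcal{G}$ under composition modulo
$\varepsilon^W$. (They are the maps congruent to $\id$ modulo $\varepsilon$ that
have weight $\leq1$, if the $y_i$ have weight $1$ and $\varepsilon$ has weight
$-W$.) Composition in $\mathcal{G}$ takes a bounded number of routine
operations. The same holds for inversion, by Lagrange's formula in several
variables [G]: if $\Psi=\id-g$ has Jacobian determinant $J$, then
\[ \Psi^{-1}(y)=\sum_{|\alpha|<W}\frac{\partial^\alpha}{\alpha!}
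\big(y\,g(y)^\alpha J(y)\big)\quad\bmod\varepsilon^W . \]

Divide the $2^{k+c}$ maps into $\mu$ consecutive blocks of $2^k$ maps. Let
$G_i\in\mathcal{G}$ be the composite of the $i$th block. Let $\Psi_i$ be obtained
from $G_i\circ\cdots\circ G_1$ by deleting all terms divisible by
$\varepsilon^w$, and let $\Psi_0=\id$. We apply the given trees to the translates
$u_j(y+\cdot)$, for $y$ in a grid of roots of unity. Problem $(k,l+c)$ gives the
values of the $G_i$ at $y$, and problem $(k+c,l)$ gives those of the $\Psi_i$.
Hence all coefficients of all $G_i$ and $\Psi_i$ are obtained in depth
$d_1+O(\log W)$. The same is then true for
\[ R_i:=\Psi_i^{-1}\circ G_i\circ\Psi_{i-1}\in\mathcal{G}. \]
By construction $R_i=\id+\varepsilon^wv_i(y,\varepsilon)$ with polynomial maps
$v_i$. Further $G_\mu\circ\cdots\circ G_1=\Psi_\mu\circ R_\mu\circ\cdots\circ R_1$
and
\[ R_\mu\circ\cdots\circ R_1(0)=\sum_{0<j<\mu}\varepsilon^{wj}
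Q_{\mu,j}\big(v_1(\cdot,\varepsilon),\dots,v_\mu(\cdot,\varepsilon)\big)
\quad\bmod\varepsilon^W . \]
The right hand side is a polynomial in $\varepsilon$ of degree $\leq W^2$. The
trees for problem $(c,c)$ give its values at roots of unity. From these we
recover its coefficients, and we substitute it in $\Psi_\mu$.

A path from the root of the resulting tree meets a bounded number of routine
operations, at most one tree for $(c,c)$, and at most one tree for either
$(k,l+c)$ or $(k+c,l)$. This gives the bound.
\end{proof}

\begin{proposition}
The functional $f\mapsto y_1(1)$ of Theorem 1.3 has an approximation
$\Phi_h=P_h(x_0,\dots,x_{4^h-1})$ on the ball $\|f\|\leq1/2$, with standard
constants. Moreover, a multitape Turing machine computes $x_\lambda$ from the
binary numbers $2^h$ and $\lambda$ in time $O(h)$.
\end{proposition}
\begin{proof}
(1) Let $s\geq1$, $R=2^s$ and $\kappa=R^s=2^{s^2}$. Problem $(1,1)$ has depth $1$,
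since $Q_{2,1}=u_1(0)+u_2(0)$. Suppose that problem $(c,c)$ is solved in depth
$d(c)$. By Lemma 2.2 and induction on $i+j$, problem $(ic,jc)$ is solved in depth
$(i+j)(d(c)+CRc)$ for $0\leq i,j\leq R$. Therefore
\[ \frac{d(Rc)}{Rc}\leq2\,\frac{d(c)}{c}+2CR . \]
After $s$ steps we find $d(\kappa)=O(2^sR\kappa)=O(4^s\kappa)$.

The time needed to follow a path obeys the same recursion, up to a factor
$s^{O(1)}$. Indeed, the machine keeps the current applications of Lemma 2.2 on a
stack. Each entry consists of the parameters $k,l,c$, which have $O(s^2)$ digits,
and a bounded number of indices with $O(k+l+c)=O(Rc)$ digits. Only the top entry
is used at any moment, and by the last paragraph of the proof of the lemma it
causes a bounded number of routine operations and the two recursive calls
mentioned there. Thus the time is $s^{O(1)}4^s\kappa$.

(2) Write $y(t)=\sum_{j\geq1}c_jt^j$. The solution exists and stays in $\Omega_n$
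for $|t|<4$, and so $|c_j|\leq2\cdot4^{-j}$. The operator
$T:\varphi\mapsto\varphi\circ(\id+\varepsilon f)$ satisfies
$T-1=\varepsilon\xi+O(\varepsilon^2)$, where $\xi=\sum f_i\partial/\partial y_i$.
Hence $(T-1)^j=\varepsilon^j\xi^j+O(\varepsilon^{j+1})$. Apply this to the
coordinate functions and evaluate at $0$. Since $(\xi^jy)(0)=j!\,c_j$, one gets
\begin{equation}
c_j=\sum_{M=1}^j\frac{(-1)^{j-M}}{M!\,(j-M)!}\,Q_{M,j}(f,\dots,f).
\end{equation}
So the first component of $\sum_{j<2^\kappa}c_j$ has a tree of depth
$O(4^s\kappa)$, with constants of modulus $\leq\exp(2^{O(\kappa)})$. It differs
from $y_1(1)$ by at most $3\cdot4^{-2^\kappa}$.

(3) For large $h$, let $\Phi_h$ be this tree for the largest $s$ with
$2^{(s+2)^2}\leq h$. Then $h\geq16^s\kappa$, which gives (a) and the bound on the
time. Further $\kappa=h^{1-o(1)}$, which gives (b). For the finitely many other
$h$ put $\Phi_h=0$.
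\end{proof}

\section{Equations with Lie algebra $\mathfrak{sl}_2$}

\subsection{One equation for one tree}
The matrices
\[ X_0=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
X_1=\frac12\begin{pmatrix}-i&0\\0&i\end{pmatrix},\quad
X_2=\frac12\begin{pmatrix}0&-i\\-i&0\end{pmatrix} \]
satisfy $[X_{\iota+1},X_{\iota+2}]=X_\iota$ for $\iota\in\mathbb{Z}/3\mathbb{Z}$.
Write $(U,V)=UVU^{-1}V^{-1}$. Define $V_0^\iota(x)=\exp(xX_\iota)$ and
\[ V_{h+1}^\iota(x)=\big(V_h^{\iota+1}(x^0),V_h^{\iota+2}(x^1)\big)\cdot
\big(V_h^{\iota+1}(x^2),V_h^{\iota+2}(x^3)\big). \]
From $(U,V)-1=[U-1,V-1]\,U^{-1}V^{-1}$ and induction one obtains
\begin{equation}
V_h^\iota(x)=1+P_h(x)X_\iota+\mbox{terms of degree}>2^h .
\end{equation}
Put $D=2^h$ and $L=8^h=D^3$. Written out, $V_h^0$ is a product of $L$ factors
$\exp(\sigma_lx_{\lambda(l)}X_{\iota(l)})$ with $\sigma_l=\pm1$. We number them
$l=0,\dots,L-1$ from right to left. A finite automaton produces $\sigma_l$,
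$\iota(l)$ and the digits of $\lambda(l)$ from the $h$ digits of $l$ in base $8$.
It only has to remember the current $\iota$ and whether the current subword is
inverted.

For $x\in\C^{4^h}$ consider the entire matrix function
\[ B_x(t)=\sum_{l=0}^{L-1}\sigma_lx_{\lambda(l)}\,\phi_{D,l}(t)\,X_{\iota(l)},
\qquad \phi_{D,l}(t)=D^6\exp\big(-\pi D^6(D^3t-l-\tfrac12)^2\big). \]
Recall that the solution of $Z'=BZ$, $Z(0)=1$ satisfies $Z(1)=\sum_{j\geq0}I_j(B)$,
where $I_j(B)=\int_{0<t_1<\cdots<t_j<1}B(t_j)\cdots B(t_1)\,dt_1\cdots dt_j$.

\begin{lemma}
If all $|x_\lambda|\leq e^D$, then $|2I_D(B_x)_{21}-P_h(x)|\leq e^{-D^2}$.
\end{lemma}
\begin{proof}
The Gaussian $\phi_{D,l}$ has mass $1$ on the real line. Its mass outside
$[l/L,(l+1)/L]$ is at most $\tau=\exp(-\pi D^6/4)$. Restrict it to this interval
and normalize the mass to $1$. This changes it by at most $2\tau$ in $L^1[0,1]$
and turns $B_x$ into a matrix $B^*$. The solution for $\zeta B^*$ at time $1$ is
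$V_h^0(\zeta x)$, for every $\zeta\in\C$. So $I_D(B^*)=P_h(x)X_0$ by (4). The
$L^1$-norms of $B_x$ and $B^*$ are at most $Le^D$, and that of their difference
is at most $2\tau Le^D$. Thus the error is at most $4\tau D(D^3e^D)^D$, which is
less than $e^{-D^2}$ for $D\geq2$.
\end{proof}

\subsection{One equation for all trees}

\begin{lemma}
Let $|b_m|\leq\eta(m)$ with $\eta$ rapid, and let $g(r)=\sum_{m\geq 0} b_mr^m/m!$.
Then $\sum b_m=\int_0^\infty e^{-r}g(r)\,dr$, and the integrand satisfies the
estimates of {\rm (O3)} with bounds depending only on $\eta$.
\end{lemma}
\begin{proof}
We may suppose that $\eta$ is decreasing. Then $|g(r)|\leq\eta(0)e^{|r|}$ on
$\C$. For $r\geq0$ one has $\sum_{m\leq r/2}r^m/m!\leq2^{r/2}e^{r/2}$, and so
$e^{-r}|g(r)|\leq\eta(0)(2/e)^{r/2}+\eta(r/2)$. This is rapid. Since
$\sum|b_m|<\infty$, one may integrate term by term.
\end{proof}

\begin{proposition}
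Let $(\Phi_h)$ be an approximation of $F$ on $U$. For $D=2^h$ write
$\Phi_h=P_h(x)$ as in Subsection 2.1, let $B_D=B_x$, and put
\begin{equation}
B(t,w)=\sum_De^{-D^{13}}\,w_0w_1^Dw_2^{D^2}\,B_D(t).
\end{equation}
Then there are entire maps $H_0,H_i,H_j^*$ with values in $\mathfrak{sl}_2$ such
that
\begin{equation}
B(t,w)=H_0(t,w)+\sum_i\langle H_i(t,\cdot,w),a_i\rangle+\sum_jz_jH_j^*(t,w).
\end{equation}
If $\partial Z/\partial t=BZ$ and $Z(0,w)=1$, then on $U$
\begin{equation}
F=\int_0^\infty e^{-r}\,\langle K(r,\cdot),Z_{21}(1,\cdot)\rangle\,dr ,
\end{equation}
and the integral satisfies the conditions of {\rm (O3)}.
\end{proposition}
\begin{proof}
Sort the terms of (5) according to the leaf $x_{\lambda(l)}$. The constant leaves
give $H_0$ and the leaves $z_j$ give $H_j^*$. A leaf which is the Taylor
coefficient $\langle u^\alpha,a_i\rangle$ is replaced by $u^\alpha$ and
contributes to $H_i$. One has $|\phi_{D,l}(t)|\leq D^6\exp(\pi D^{12}|t|^2)$,
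$|\alpha|\leq D$, and the constants are bounded by $e^D$. Hence the factor
$e^{-D^{13}}$ makes all these series entire.

We compute the coefficient of $w_0^Dw_1^{D^2}w_2^{D^3}$ in the entire function
$Z(1,w)$. Since $B$ is linear in $w_0$, only $I_D(B)$ contributes. Choosing the
terms $D_1,\dots,D_D$ of (5) in its $D$ factors, we need $\sum D_j=D^2$ and
$\sum D_j^2=D^3$. Then $\sum(D_j-D)^2=0$, and all $D_j$ are equal to $D$. (This is
Behrend's convexity argument.) So the coefficient is $e^{-D^{14}}I_D(B_D)$.

Put $s_D=2I_D(B_D)_{21}$ and $s_1=0$. Each $s_D$ is bounded on the bounded set
$U$, and for large $D$ Lemma 3.1 applies at all points of $U$. Therefore
$\sup_U|s_D-F|$ is a rapid function of $D$. We have found that
\[ \langle K(r,\cdot),Z_{21}(1,\cdot)\rangle=\sum_D(e_D(r)-e_{2D}(r))s_D
=\sum_D(s_D-s_{D/2})\frac{r^{D^{14}}}{(D^{14})!}. \]
A rapid function of $D$ is a rapid function of $D^{14}$. By Lemma 3.2 the integral
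satisfies (O3) and equals $\sum_D(s_D-s_{D/2})=F$.
\end{proof}

Propositions 2.3 and 3.3 prove Theorem 1.3, except for the assertion that the
kernels lie in $\cE$.

\section{The kernels are elementary}
Let $\cR$ be the set of the entire functions of finite order in $\cE$. It is
closed under sums, products and polynomial substitutions. It contains $1/\Gamma$,
the exponentials of polynomials, and $\chi(z)=\int_0^1e^{2\pi izt}dt$. Note that
$\chi(0)=1$ and that $\chi$ vanishes at the other integers. An {\it array} is the
restriction to $\N^k$ of an element of $\cR$.

We will use the following {\it observation}. Let $\varphi(t,z)\in\cE$ be
holomorphic for $t$ in a closed sector $|\arg(t+\frac12)|\leq\vartheta$, with
$|\varphi|\leq Ce^{-|t|}$ locally uniformly in $z$. Then
$\sum_{m\geq0}\varphi(m,z)$ lies in $\cE$. Indeed, this sum is the integral of
$\frac{1}{2i}\varphi(t,z)\cot\pi t$ along the two rays
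$\arg(t+\frac12)=\pm\vartheta/2$. Since $\cot\pi t$ is bounded in narrow sectors
around these rays, (O2) and (O3) apply.

\begin{lemma}
{\rm (1)} For $\varphi(t,z)\in\cR$ there is $\psi(p,z)\in\cR$ with
$\psi(p,z)=\sum_{m=0}^p\varphi(m,z)$ for all $p\in\N$.\\
{\rm (2)} If $\varphi(t)\in\cE$ is holomorphic and of finite order on
${\rm Re}\,t\geq-\frac12$, then $m\mapsto\varphi(m)$ is an array.\\
{\rm (3)} Let $\varphi(m,z)\in\cR$. If $\sum_{m\in\N^k}\varphi(m,z)w^m$ converges
normally for $(w,z)$ near some point $(0,z_0)$, then its sum lies in $\cE$.\\
{\rm (4)} If $c(m)$ is an array, then so is $(m,j)\mapsto c(m)^j$.\\
{\rm (5)} The characteristic function of a subset of $\N^k$ that is decidable in
linear time, for binary input, is an array.
\end{lemma}
\begin{proof}
(1) and (2). Take an integer $b\geq2$ larger than the order of $\varphi$. Suppose
that $\theta\in\cR$ satisfies $|\theta(u)|\leq C\exp(-|u|^b)$ in a sector around
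the positive axis. Then $\sum_{m\geq0}\varphi(m,z)\theta(m-p)$ lies in $\cE$, by
the observation. It is entire of finite order in $(p,z)$: for $m\geq C'|p|$ the
point $m-p$ lies in the sector and $|m-p|\geq m/2$, and the other terms are
$O(1+|p|)$ in number. Now
\[ \theta_0(u)=\chi(u)\exp(-u^{2b}) \]
is bounded by $C\exp(-2|u|^b)$ for $|\arg u|\leq\pi/(6b)$. The choice
$\theta=\theta_0$ proves (2). Applied to the constant function $1$, it also shows
that $\theta_1(u)=\sum_{j\geq0}\theta_0(u+j)$ lies in $\cR$. In the same sector
$|u+j|\geq\max(|u|,j)$, and so $|\theta_1(u)|\leq C\exp(-|u|^b)$ with a new $C$.
Since $\theta_1$ is $1$ at the integers $\leq0$ and $0$ at the positive integers,
the choice $\theta=\theta_1$ proves (1).

(3) Put $w_j=e^{\omega_j}$. By (1), used $k$ times with the factor
$\chi(m_1+\cdots+m_k-N)$, there is $\psi(N,\omega,z)\in\cR$ which for $N\in\N$ is
the part of degree $N$ of the series. On a suitable open set of $(\omega,z)$ one
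has $|\psi(N,\omega,z)|\leq Ce^{-N}$ for $N\in\N$. For a large integer $b$, the
observation and Stirling's formula show that
\[ g(r,\omega,z)=\sum_{N\geq0}\psi(N,\omega,z)\frac{\exp(N^b\log r)}{\Gamma(N^b+1)} \]
lies in $\cE$. It is entire in $r$. By Lemma 3.2 the given series equals
$\int_0^\infty e^{-r}g\,dr$, which lies in $\cE$.

(4) Write $|m|^2=\sum m_i^2$. For large $b$ the series
\[ E(w)=\sum_mc(m)\exp(-|m|^{2b})\,w_0w_1^{m_1}\cdots w_k^{m_k}w_{k+1}^{|m|^2} \]
is entire. It lies in $\cE$ by (3), since the conditions on the exponents of $w_0$
and $w_{k+1}$ can be written with $\chi$. By the convexity argument of Proposition
3.3, the coefficient of $(w_0w_1^{m_1}\cdots w_k^{m_k}w_{k+1}^{|m|^2})^j$ in
$\exp E$ is $c(m)^j\exp(-j|m|^{2b})/j!$. Written as a Fourier integral over
$[0,1]^{k+2}$, this coefficient is the restriction of an element of $\cR$ in the
variables $(m,j)$. Finally $j!$ is an array by (2).

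(5) By Wrathall's theorem ([W]; [H-P], Chapter V, Theorem 2.16), the sets in the
linear time hierarchy are precisely the sets defined from polynomial equations
over $\N$ by negation, conjunction and quantifiers $\exists j\leq p(m)$, with $p$
a polynomial over $\N$. Equations are expressed by $\chi$, and the connectives by
differences and products. For a quantifier, the number $c(m)$ of witnesses is an
array by (1), and $0\leq c\leq q:=p(m)+1$. The coefficient of $\zeta^q$ in
$(1-\zeta)^{c-1}$ is $1$ if $c=0$ and is $0$ otherwise. It equals
\[ \sum_{j=0}^q\frac{(c-1)^j}{j!}\int_0^1
\exp\big(j\Lambda(t)+q\log2-2\pi iqt\big)\,dt , \]
where $\Lambda(t)$ is an analytic logarithm of $\log(1-\frac12e^{2\pi it})$ along
$[0,1]$. The integral lies in $\cR$ as a function of $(j,q)$. So the expression
is an array by (1) and (4).
\end{proof}

\begin{proof}[End of the proof of Theorem 1.3]
The Taylor coefficients of $K$ form an array by Lemma 4.1 (5), and so $K\in\cE$
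by part (3). The standard constants are arrays in the integers that specify them.
This follows from parts (2) and (4), applied to $\Gamma(t+1)$ and
$\exp(2\pi i/(t+1))$.

Let $H_0,\dots,H_n$ be the maps of Proposition 3.3 for the approximation of
Proposition 2.3. By that proposition and the automaton of Subsection 3.1, one can
decide in linear time whether $D$ is one of $2,4,8,\dots$, whether $l<D^3$, and
whether $\sigma_l$, $\iota(l)$ and the leaf $x_{\lambda(l)}$ have a given
description. The integers in a correct description have $O(h)$ digits, and so they
are bounded by a fixed power of $D$. Further, $e^{-D^{13}}\phi_{D,l}(t)$ lies in
$\cR$ as a function of $(D,l,t)$. We sum over $l$ and over the descriptions, using
parts (1) and (5). It follows that the Taylor coefficients in $(u,w)$ of an entry
of $H_i$ are given by an element of $\cR$, depending on the multi-index and on
$t$. Now apply part (3).
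\end{proof}

\begin{comments}
(1) For a linear equation $Y'=A(t)Y$ there is a shortcut. The composites in (3)
are then the matrix products $\prod_{0\leq j<M}(1+\varepsilon A(j\varepsilon))$.
Multiplying them in a balanced binary tree gives the first $N$ Taylor coefficients
of $Y$ in depth $O(\log N)$, without Lemma 2.2. The integrand in (7) then decreases
like $\exp(-r^\delta)$ for some $\delta>0$ depending on $n$.\\
(2) There is no conflict with [S1], [S2], [N] or [Ni]. For fixed $w$ the solutions
of (1) generate a Picard-Vessiot extension, but an integral over $w$ need not lie
in any such extension. The coefficients of (1) are not required to be algebraic,
even if $f$ is. Formula (2) is an exact identity; it is not meant for numerical
work.
\end{comments}

\section{A general criterion}

\begin{theorem}
The following properties of a functional $F$ are equivalent.\\
{\rm (1)} $F\in\cD$.\\
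{\rm (2)} $F$ has an approximation on a neighbourhood of each point of its domain.\\
{\rm (3)} Near each point, $F$ is given by an integral {\rm (7)} satisfying
{\rm (O3)}, where $Z$ solves one equation of order two with a matrix of the form
{\rm (6)}.
\end{theorem}

Proposition 3.3 is (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) holds by definition.
We prove (1)$\Rightarrow$(2) together with a refinement for $\cI$. A polynomial has
{\it height} $\leq e$ and {\it width} $\leq s$ if it can be made from variables and
constants in $e$ rounds. In each round one may form, from the polynomials already
made, linear combinations of at most $s$ terms, products of two factors, and powers.

\begin{proposition}
Let $F\in\cD$. Every point of its domain has a neighbourhood on which $F$ differs,
for each large $N$, by at most $e^{-N}$ from a tree of depth $\log N^\sharp$, with
constants of modulus $\leq\exp(N^\sharp)$, in the $z_j$ and the Taylor coefficients
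of $a$ of order $\leq N^\sharp$. If $F\in\cI$, then these polynomials can moreover be
chosen of bounded height and of width $N^\sharp$.
\end{proposition}

The first assertion is equivalent to (2). Indeed, for given $h$ take the largest
$N\leq2^h$ whose tree satisfies Definition 2.1 (a). Then $\log N=h^{1-o(1)}$.
Conversely, an approximation has error $\leq e^{-N}$ for some
$h=(\log N)^{1+o(1)}$.

\begin{lemma}
Let $\varphi$ be holomorphic with $|\varphi|\leq1$ on the unit disc, and let
$0<\eta\leq\theta<1$. Let $p$ be the polynomial of degree $<m$ that interpolates
$\varphi$ at the roots $\zeta_i$ of $\zeta^m=\eta^m$. For $|\zeta|\leq\theta$ one has
$|\varphi(\zeta)-p(\zeta)|\leq2\theta^m/(1-\theta)$ and
$p(\zeta)=\sum\mu_i(\zeta)\varphi(\zeta_i)$, where the $\mu_i$ do not depend on
$\varphi$ and $|\mu_i(\zeta)|\leq\eta^{-m}$.
\end{lemma}
\begin{proof}
One has $\mu_i(\zeta)=\frac1m\sum_{j<m}(\zeta/\zeta_i)^j$. If
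$\varphi=\sum\varphi_j\zeta^j$, then $|\varphi_j|\leq1$, and the coefficient of
$\zeta^j$ in $p$ is $\sum_{l\geq0}\varphi_{j+lm}\eta^{lm}$. So each $j\geq m$
contributes at most $2\theta^j$ to the error.
\end{proof}

\begin{proof}[Proof of Proposition 5.2]
Call $F$ {\it good} at a point if the assertion holds there. Except in the step
(O5), the argument applies to both versions of the assertion. Holomorphic functions
of $z$ and the $a_i(z)$ are good everywhere: take Taylor polynomials of degree $O(N)$.

(O1) Substitute the trees for the $G_i$ in the tree for $F$. As $F$ is locally
Lipschitz, the error is $O(e^{-N})$. Depths and heights add.

The next three steps use one remark. Suppose that, near a point, $G$ differs by
$O(e^{-N})$ from a linear combination of $N^\sharp$ terms $F(\psi_i(z;a))$, with
constant coefficients of modulus $\leq\exp(N^\sharp)$. Here each $\psi_i$ multiplies
the variables by bounded constants and adds bounded constants, and takes its values
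in one of finitely many fixed neighbourhoods on which the trees for $F$ are valid.
Then $G$ is good: insert the trees for $F$, with a suitable $N^\sharp$ in place of $N$.

(O4) We show that the open set of the good points of $F$ is closed in the connected
domain of $F$. Let $P$ be a limit of good points, and let $F$ be bounded on the ball
of radius $6\rho$ around $P$. Take a good point $P'$ with $\|P'-P\|<\rho$. For
$\|Q-P\|<\rho$ apply Lemma 5.3 to a multiple of
$\varphi(\zeta)=F(P'+2\zeta(Q-P'))$, with $\theta=\frac12$, a small fixed $\eta$ and
$m=O(N)$. This expresses $F(Q)=\varphi(\frac12)$ by values of $F$ near $P'$. So $P$ is
good. In the remaining steps it is therefore enough to find one good point.

(O2) For $(z;a)$ near a given point, $F$ is holomorphic and bounded for $t$ within
some distance $\rho$ of $[0,1]$. Divide $[0,1]$ into intervals of length $\leq\rho$.
Apply Lemma 5.3 to the discs of radius $\rho$ around their midpoints, with
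$\theta=\frac12$, a small $\eta$ and $m=O(N)$, and integrate the $\mu_i$.

(O3) The integral over $[T,\infty)$ is at most $e^{-N}$ for some $T=N^\sharp$. For a
large integer $b$, the function $F\exp(-(t+1)^b)$ is bounded on the sector
$|\arg(t+1)|<\pi/(4b)$. The map
\[ \zeta=\frac{(t+1)^{2b}-1}{(t+1)^{2b}+1} \]
sends this sector conformally onto the unit disc, and $[0,T]$ onto $[0,\theta]$ with
$1/(1-\theta)=N^\sharp$. Apply Lemma 5.3 with a small fixed $\eta$, so that the nodes
are near $t=0$. Multiply by $\exp((t+1)^b)$ and integrate over $[0,T]$. The error is
$O\big(T\exp((T+1)^b)\theta^m/(1-\theta)\big)$, which is at most $e^{-N}$ for some
$m=N^\sharp$. The coefficients are bounded by $\exp(N^\sharp)$.

(O5) Let $\Phi$ be the vector of the trees for $F_1,\dots,F_n$. Put
$f(v)=(x/\rho)F(z,y+\rho v;a)$ and $f^*(v)=(x/\rho)\Phi(z,y+\rho v;a)$ for
$v\in\Omega_n$. For small $\rho$, and then small $x$, both have norm $\leq\frac14$, and
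$\|f-f^*\|\leq e^{-N}$. The solution is $y+\rho S(f)$, where $S(f)=v(1)$ for $v'=f(v)$,
$v(0)=0$. The map $S$ is holomorphic and bounded on $\|f\|<\frac12$, and therefore
Lipschitz on $\|f\|\leq\frac14$. Now $f^*$ is a polynomial in $v$ of degree $N^\sharp$.
The discrete Fourier transform gives trees of depth $\log N^\sharp$ for its
coefficients. We substitute these in the trees for $S$ given by Proposition 2.3.
\end{proof}

\section{Order one does not suffice}
We compare Proposition 5.2 with Lemma 3.1. The two lemmas below are a form of the
argument of [L-S-T].

Let $p^2-2q^2=1$ with positive integers $p,q$. There are arbitrarily large solutions,
and $q<p\leq\frac32q$. Put $d=p+q$. Divide $\{1,\dots,pq\}$ into $q$ consecutive
intervals of length $p$ (the {\it row intervals}), and also into $p$ consecutive
intervals of length $q$ (the {\it column intervals}). Number all these
$J_1,\dots,J_d$ in the order of their left end points. The $i$th {\it block} of
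variables consists of the $\xi_{i,v}$ with $v\in\{0,1\}^{J_i}$.

For a polynomial $\Phi$ and $S\subset\{1,\dots,d\}$, let $\Phi_S$ be the part of $\Phi$
that has degree $1$ in each block $i\in S$ and degree $0$ in the others. Its
coefficients form a matrix, with rows indexed by the choices of $v$ for the row
intervals in $S$, and columns by those for the column intervals in $S$. Let
$\rr(\Phi_S)$ be the rank of this matrix divided by the square root of its number of
entries. Then $\rr\leq1$, $\rr$ is subadditive, and
$\rr(\Phi_S\Psi_T)=\rr(\Phi_S)\rr(\Psi_T)$ for disjoint $S,T$.

\begin{lemma}
Put $\gamma_0=1$ and $\gamma_{e+1}=2\gamma_e+3$. Let $\Phi$ have height $\leq e$ and
width $\leq s$. If $\sigma\geq2$ and $|S|\geq\sigma^{\gamma_e}$, then
$\rr(\Phi_S)\leq(d^ds)^e\,2^{-q\sigma}$.
\end{lemma}
\begin{proof}
Suppose that $T$ consists of $k$ row intervals and $l$ column intervals, with
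$1\leq k+l\leq q/2$. Since $2k^2\neq l^2$, one has
\[ |kp-lq|=\frac{|(2k^2-l^2)q^2+k^2|}{kp+lq}\geq\frac{3q^2/4}{3q(k+l)/2}=\frac{q}{2|T|}. \]
The matrix of $\Psi_T$ has size $2^{kp}\times2^{lq}$. So for every polynomial $\Psi$
\begin{equation}
\rr(\Psi_T)\leq2^{-q/(4|T|)}.
\end{equation}

Now use induction on $e$. For $e=0$ one has $\Phi_S=0$. Let $|S|\geq\sigma^{\gamma_{e+1}}$,
put $\mu=\sigma^{\gamma_e}$, and let $\Psi,\Psi'$ have height $\leq e$. Linear
combinations are settled by subadditivity. Next,
$(\Psi\Psi')_S=\sum_{T\subset S}\Psi_T\Psi'_{S\setminus T}$. In each of these at most
$d^d$ terms, one of the two sets has at least $\mu$ elements, and the induction
hypothesis applies to it.

Finally, $(\Psi^j)_S$ is a linear combination of the products
$\Psi_{T_1}\cdots\Psi_{T_m}$, taken over the at most $d^d$ partitions of $S$. If some
$|T_i|\geq\mu$, use the induction hypothesis again. Otherwise
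$m\geq|S|/\mu\geq\sigma^3\mu$. Further $\mu\leq d/16\leq q/2$, so that (8) applies to all
$T_i$. The product then has $\rr\leq2^{-qm/(4\mu)}\leq2^{-q\sigma^3/4}\leq2^{-q\sigma}$.
\end{proof}

\begin{lemma}
The polynomial $\Theta=\sum_{v\in\{0,1\}^{pq}}\prod_{i=1}^d\xi_{i,v|J_i}$ has a tree
without constants of depth at most $(p+1)\lceil\log_2d\rceil$. Its matrix for
$S=\{1,\dots,d\}$ is the identity matrix of size $2^{pq}$.
\end{lemma}
\begin{proof}
The second statement is clear. For a range $S$ of consecutive indices, let $\partial S$
be the set of the positions that lie in exactly one $J_i$ with $i\in S$. For
$u\in\{0,1\}^{\partial S}$ let $\Theta^{S,u}$ be the sum of $\prod_{i\in S}\xi_{i,v|J_i}$
over all extensions $v$ of $u$ to $\bigcup_{i\in S}J_i$. For $|S|=1$ this is a variable,
and for the whole range it is $\Theta$. Cut $S$ into a lower half $S'$ and an upper half
$S''$. The positions covered by both halves are among the $p$ positions starting at the
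left end point of the first interval of $S''$. Summing over the values of $v$ there, we
write $\Theta^{S,u}$ as a sum of at most $2^p$ products $\Theta^{S',u'}\Theta^{S'',u''}$.
So each halving adds at most $p+1$ to the depth.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
Suppose that the entries of $Y(x;A)$ lie in $\cI$. Then so do those of
$Y(x;A)Y(x';A)^{-1}$, and this matrix extends holomorphically to
$\Omega_1\times\Omega_1\times\cB$. Let $F(A)$ be its entry $(2,1)$ at $x=1$, $x'=0$. Then
$F\in\cI$. There is a ball $\|A\|<\rho$ on which $F$ is bounded and on which the
polynomials of bounded height of Proposition 5.2 are valid. We regard $2\times2$ matrices
as $n\times n$ matrices by adding zeros.

Let $D=2^h$ be large and let all $|x_\lambda|\leq1$. On $\Omega_1$ one has
$\|B_x\|<\exp(CD^{12})$. Put $\beta=\rho\exp(-CD^{12})$. The function
$\varphi(\zeta)=F(\zeta\beta B_x)$ is bounded on the unit disc, uniformly in $h$ and $x$,
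and its coefficient of $\zeta^D$ is $\beta^DI_D(B_x)_{21}$. Interpolate it as in Lemma 5.3,
with $\eta=\frac12$ and $m=D^{14}$. This changes that coefficient by $O(2^{-m})$. By Lemma
3.1, $P_h(x)$ differs by at most $2e^{-D^2}$ from a fixed linear combination of the
$D^{14}$ values $F(\zeta_i\beta B_x)$, with coefficients of modulus $\leq\exp(D^{14})$.
Replace $F$ by its polynomial for $N=D^{15}$. The Taylor coefficients of $B_x$ are linear
forms in the $D^2$ variables $x_\lambda$. We conclude:

\smallskip
\noindent{\it There is an $e$ such that $P_h$ differs on the closed unit polydisc by at
most $3e^{-D^2}$ from a polynomial of height $\leq e$ and width $s\leq\exp(h^{1+o(1)})$.}
\smallskip

Take $h=(p+1)\lceil\log_2d\rceil$. By Lemma 6.2, $\Theta$ is obtained from $P_h$ by
substituting variables, $0$ and $1$. So $\Theta$ differs on the unit polydisc by at most
$3e^{-D^2}$ from a polynomial $\Phi$ with the same bounds on height and width. By Cauchy's
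inequality the coefficients of $\Theta-\Phi$ have modulus $\leq3e^{-D^2}$. This is less
than $2^{-pq}$, because $D\geq2^p$. Hence the matrix of $\Phi_S$ is invertible for
$S=\{1,\dots,d\}$, and $\rr(\Phi_S)=1$. Lemma 6.1 with $\sigma=d^{1/\gamma_e}$ yields
\[ q\,d^{1/\gamma_e}\leq e\,(d\log_2d+\log_2s)\leq d^{1+o(1)} . \]
Since $q\geq2d/5$, this is false for large $d$.
\end{proof}

\begin{comments}
Theorem 1.4 concerns formulas that hold on an open set of equations, and its proof uses
the conditions in (O3). It does not say that an equation of order two is needed for any
single equation over $\C(z)$. We do not know whether Theorem 1.3 holds with integrals over
compact sets only. Nor do we know whether, for non linear equations, the integrand in (2)
can be made to decrease like $\exp(-r^\delta)$, as it does for linear ones.
\end{comments}

\bigskip
\noindent{\bf References}

\smallskip
\noindent [B] D.A.~Barrington - {\it Bounded-width polynomial-size branching programs
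recognize exactly those languages in $NC^1$} - J. Comput. System Sci. 38 (1989), 150-164.\\
\noindent [BO-C] M.~Ben-Or and R.~Cleve - {\it Computing algebraic formulas using a constant
number of registers} - SIAM J. Comput. 21 (1992), 54-58.\\
\noindent [B-K] R.P.~Brent and H.T.~Kung - {\it Fast algorithms for manipulating formal power
series} - J. ACM 25 (1978), 581-595.\\
\noindent [B-I-Z] K.~Bringmann, C.~Ikenmeyer and J.~Zuiddam - {\it On algebraic branching
programs of small width} - J. ACM 65 (2018); arXiv:1702.05328.\\
\noindent [F] G.~Fano - {\it \"Uber lineare homogene Differentialgleichungen mit algebraischen
Relationen zwischen den Fundamentall\"osungen} - Math. Ann. 53 (1900), 493-590.\\
\noindent [F-J-N] J.~Freitag, L.~Jimenez and J.~Nagloo - {\it Special classes of functions} -
arXiv:2604.26187 (2026).\\
\noindent [G-T] P.-L.~Giscard and A.~Tamar - {\it Elementary integral series for Heun
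functions. With an application to black-hole perturbation theory} - arXiv:2010.03919.\\
\noindent [G] I.J.~Good - {\it Generalizations to several variables of Lagrange's expansion,
with applications to stochastic processes} - Proc. Cambridge Philos. Soc. 56 (1960), 367-380.\\
\noindent [H-P] P.~H\'ajek and P.~Pudl\'ak - {\it Metamathematics of First-Order Arithmetic} -
Springer-Verlag, 1993.\\
\noindent [K] N.M.~Katz - {\it Rigid Local Systems} - Annals of Mathematics Studies 139,
Princeton University Press, 1996.\\
\noindent [L-S-T] N.~Limaye, S.~Srinivasan and S.~Tavenas - {\it Superpolynomial lower bounds
against low-depth algebraic circuits} - Proc. 62nd FOCS (2021), 804-814.\\
\noindent [L] J.~Liouville - {\it Remarques nouvelles sur l'\'equation de Riccati} - J. Math.
Pures Appl. 6 (1841), 1-13.\\
\noindent [N] K.A.~Nguyen - {\it On $d$-solvability for linear differential equations} -
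J. Symbolic Comput. 44 (2009), 421-434.\\
\noindent [N-vdP] K.A.~Nguyen and M.~van der Put - {\it Solving linear differential equations} -
Pure Appl. Math. Q. 6 (2010), 173-208.\\
\noindent [Ni] K.~Nishioka - {\it A note on the transcendency of Painlev\'e's first
transcendent} - Nagoya Math. J. 109 (1988), 63-67.\\
\noindent [R] D.~Richardson - {\it Some undecidable problems involving elementary functions of
a real variable} - J. Symbolic Logic 33 (1968), 514-520.\\
\noindent [S1] M.F.~Singer - {\it Solving homogeneous linear differential equations in terms of
second order linear differential equations} - Amer. J. Math. 107 (1985), 663-696.\\
\noindent [S2] M.F.~Singer - {\it Algebraic relations among solutions of linear differential
equations: Fano's theorem} - Amer. J. Math. 110 (1988), 115-144.\\
\noindent [W] C.~Wrathall - {\it Rudimentary predicates and relative computation} - SIAM J.
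Comput. 7 (1978), 194-209.

\end{document}
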